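\documentclass[pra,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Exact relaxation time of antiferromagnetic order in the strongly anisotropic spin-1/2 Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the XXZ chain indicate that antiferromagnetic order decays exponentially after a quench of the anisotropy from $\Delta_0$ to $\Delta$. We prove this law in the limit of strong anisotropy and obtain the relaxation time, $\tau_1=3\pi/(16J\delta^2)$ with $\delta=1/\Delta-1/\Delta_0$. For the N\'eel state this is $3\pi\Delta^2/(16J)$. We also determine all equal-time longitudinal correlation functions on time and length scales of order $\Delta^2$, with an explicit power-law error bound. The results remain valid in the presence of integrability-breaking couplings of order $J/\Delta$. The main step is a norm estimate for the many-kink wave function that controls collisions far beyond the time $\Delta/J$ at which the leading strong-coupling approximation fails. For weak anisotropy, an elementary bound excludes the previously proposed logarithmic divergence of the damping time.
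\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A one-dimensional antiferromagnet is expected to lose its order after a quench, however small the injected energy density. The XXZ chain is the standard model in which to ask how fast this happens, and its anisotropy can be tuned in optical lattices \cite{jepsen}.

Barmettler, Punk, Gritsev, Demler and Altman \cite{bar09,bar10} simulated this quench up to $Jt\approx16$. At large $\Delta$ they fitted the staggered magnetization to $e^{-t/\tau_1}$. They found $\tau_1\sim\Delta^2$ for the N\'eel state and $\tau_1\sim|1/\Delta-1/\Delta_0|^{-2}$ for a ground state at finite $\Delta_0$. At small $\Delta$ they found damped oscillations, with a damping time $\tau_2$ that appeared to diverge logarithmically as $\Delta\to0$.

Both scaling laws are extrapolations, because the relaxation times eventually exceed the simulated window. In this paper we prove the first law, including its constant, and show that the second cannot hold asymptotically.

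\subsection{Brief review of earlier work}

For chains that map to free fermions the decay is understood. Calabrese, Essler and Fagotti \cite{cef} derived the exact rate and the light-cone form of the two-point function for the transverse-field Ising chain. The free XZ chain has been used as a substitute for the XXZ chain at large $\Delta$ \cite{bar10,ramos}, without a bound on the error.

For interacting models there is a semiclassical picture, due to Sachdev and Young \cite{sy} and adapted to quenches by Rieger and Igl\'oi \cite{ri}. Kinks are emitted in pairs, move ballistically, and reverse the order parameter as they pass. Bertini, Schuricht and Essler \cite{bse} obtained exponential decay in the sine-Gordon model by resumming the leading terms of a small-quench expansion, and Kormos and Zar\'and \cite{kz} treated that model semiclassically. The constant we find is the one suggested by this picture and by the free-fermion formula. What is new is that it is proved to hold in the interacting chain.

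For the XXZ chain itself, the quench action gives the stationary state \cite{wouters,pozsgay14} but has not given the relaxation \cite{ramos}. Collura and Essler \cite{ce} studied the distribution of the order parameter numerically and by low-density and $1/\Delta$ expansions. The strong-coupling expansion \cite{mgy} leads to the solvable folded XXZ model \cite{zf,pozsgay21}, which describes times $Jt\ll\Delta$ \cite{zbf}. Rigorous versions of the expansion \cite{adhh} reach much longer times, but the effective Hamiltonian is then interacting. We know of no controlled solution of the dynamics at $Jt\sim\Delta^2$, where the order melts.

\subsection{Basic setup}

We consider the infinite chain with Hamiltonian
\begin{equation}
H=J\sum_j\left\{S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right\}+\frac{J}{\Delta}W ,\qquad J>0 .
\label{H}
\end{equation}
The XXZ chain is the case $W=0$. More generally, $W$ is the sum of the translates of a fixed Hermitian operator of finite support, invariant under global rotations by $\pi$ about the $x$ and $z$ axes. An example is a second-neighbor Heisenberg exchange, which breaks integrability.

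The initial state $\omega_0$ is a ground state of the XXZ chain at anisotropy $\Delta_0\ge\Delta$. Precisely, it minimizes the energy per site among states invariant under translation by two sites. For $\Delta_0=\infty$ we take the N\'eel state $\Omega$ in which all the variables $s_j=2(-1)^jS^z_j$ equal $1$. We write
\begin{equation}
m_s(t)=\tfrac14\av{s_0(t)+s_1(t)},\qquad \delta=\frac1\Delta-\frac1{\Delta_0},\qquad x_+=\max(x,0).
\end{equation}

\subsection{Summary of the results}

\begin{theorem}\label{main}
Fix $W$ and $m\ge1$. There are constants $\Delta_*$ and $C$ such that for all $\Delta_*\le\Delta\le\Delta_0\le\infty$, all $t\ge0$ and all sites $j_1<\dots<j_m$,
\begin{equation}
\left|\av{s_{j_1}(t)\cdots s_{j_m}(t)}-\mu_m e^{-\Gamma}\right|\le C\lambda^4\Delta^{-1/6},\qquad \lambda=1+\frac{Jt+j_m-j_1}{\Delta^2}.
\label{mainbound}
\end{equation}
Here $\mu_m=1$ for even $m$, $\mu_m=2m_s(0)$ for odd $m$, and
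\begin{equation}
\Gamma=\frac{\delta^2}{\pi}\int_0^\pi dk\,\sin^2k\sum_{a,b=1}^m(-1)^{a+b}\big(4Jt\sin k-|j_a-j_b|\big)_+ .
\label{Gamma}
\end{equation}
\end{theorem}

Setting $m=1$ and using $\int_0^\pi\sin^3k\,dk=4/3$ gives
\begin{equation}
m_s(t)=m_s(0)\,e^{-t/\tau_1}+O\big(\lambda^4\Delta^{-1/6}\big),\qquad \tau_1=\frac{3\pi}{16J\delta^2}.
\label{ms}
\end{equation}
As $\Delta\to\infty$, the error vanishes uniformly for $Jt\le\Delta^{2+1/25}$. If $\delta\Delta$ stays bounded away from zero, the error is also small compared with $e^{-t/\tau_1}$ for $t\le\frac17\tau_1\ln\Delta$. The exponential law is thus established over a diverging number of relaxation times. Setting $m=2$ gives, with the same error,
\begin{equation}
\av{s_0(t)s_\ell(t)}\simeq\exp\left[-\frac{2\delta^2}{\pi}\int_0^\pi dk\,\sin^2k\,\min(\ell,4Jt\sin k)\right],
\end{equation}
which equals $e^{-\delta^2\ell}$ to leading order when $Jt\gg\ell$.

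Equation (\ref{Gamma}) has a simple meaning. Choose points $(X,k)\in\mathbb R\times(0,\pi)$ from a Poisson process of intensity $\delta^2\sin^2k\,dX\,dk/2\pi$, and let each point reverse the order within distance $2Jt\sin k$ of $X$. The correlation functions of this classical model are $e^{-\Gamma}$. Since all moments are covered, the theorem also gives the limiting distribution of the staggered magnetization per site in a block of length proportional to $\Delta^2$.

\begin{theorem}\label{weak}
For $W=0$, the N\'eel initial state, any real $\Delta$ and $t\ge0$,
\begin{equation}
\left|m_s(t)-\tfrac12J_0(2Jt)\right|\le2\sqrt2\,|\Delta|Jt .
\label{weakbound}
\end{equation}
\end{theorem}

\begin{table}[ht]
\caption{\label{tab}Relaxation times fitted in Ref.~\cite{bar10} and the statements proved here.}
\begin{ruledtabular}
\begin{tabular}{llll}
initial state & coupling & numerical fit & this work\\ \hline
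N\'eel & $\Delta\gg1$ & $\tau_1\sim\Delta^2$ & $J\tau_1=3\pi\Delta^2/16$\\
ground state at $\Delta_0$ & $\Delta_0>\Delta\gg1$ & $\tau_1\sim\delta^{-2}$ & $J\tau_1=3\pi/(16\delta^2)$\\
N\'eel & $|\Delta|\ll1$ & $\tau_2$ logarithmic & no damping for $Jt\ll|\Delta|^{-2/3}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} compares these results with the fits. Section \ref{sec:xx} proves Theorem \ref{weak}. Section \ref{sec:kink} reduces the strongly anisotropic chain to a gas of kinks, Sec.~\ref{sec:free} solves the free gas, and Sec.~\ref{sec:coll} controls the collisions. The appendices justify the reduction.

\section{Vicinity of the XX limit, $|\Delta|\ll1$}
\label{sec:xx}

Theorem \ref{weak} follows from a direct comparison of interacting and free dynamics; see Ref.~\cite{ahlt} for a general study of such comparisons.

In terms of Jordan-Wigner fermions $f_j$, the interaction is $J\Delta U$ with $U=\sum_j(f_j^\dagger f_j-\frac12)(f_{j+1}^\dagger f_{j+1}-\frac12)$. We have $[f_j,U]=f_jb_j$, where $b_j=f_{j-1}^\dagger f_{j-1}+f_{j+1}^\dagger f_{j+1}-1$ has norm one. The XX dynamics takes $f_0$ to $\sum_j\varphi_jf_j$ with $\sum_j|\varphi_j|^2=1$.

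Let $A=\sum_{j\,\rm even}\varphi_jf_jb_j$. The $b_j$ in this sum involve only odd sites, so
\[
A^\dagger A+AA^\dagger=\sum_{j\,\rm even}|\varphi_j|^2b_j^2\le\sum_{j\,\rm even}|\varphi_j|^2 .
\]
The odd sites are treated in the same way, and hence $\|[\sum_j\varphi_jf_j,U]\|\le\sqrt2$. By Duhamel's formula the interacting and free evolutions of $f_0$ differ by at most $\sqrt2|\Delta|Jt$ in norm. Those of $f_0^\dagger f_0$ differ by at most twice as much. The free result is $m_s=\frac12J_0(2Jt)$ \cite{bar10}, which proves (\ref{weakbound}).

The free oscillations have amplitude $(4\pi Jt)^{-1/2}$, so they are essentially unchanged for $Jt\ll|\Delta|^{-2/3}$. At $Jt\approx c|\Delta|^{-2/3}$, with $c$ small, the maxima of $|m_s|$ are still of order $|\Delta|^{1/3}$. An envelope $e^{-t/\tau_2}$ with a bounded prefactor therefore requires $J\tau_2\gtrsim|\Delta|^{-2/3}/\ln(1/|\Delta|)$. This excludes a logarithmic divergence.

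\section{Kink model -- effective description for $\Delta\gg1$}
\label{sec:kink}

From now on $J=1$ and $g=1/\Delta$. Constants depend only on $W$ and $m$, and $\Delta$ is large. We fix $t$ and $\mathcal O=s_{j_1}\cdots s_{j_m}$, and translate so that $j_1\in\{0,1\}$. We may assume $\lambda\le\Delta^{1/24}$, since otherwise (\ref{mainbound}) is trivial. Put
\begin{equation}
M=\lambda+\ln\Delta,\qquad L=2\lceil C_1M\Delta^2\rceil,\qquad n_*=\lceil C_2M\rceil ,
\end{equation}
so that $t\le M\Delta^2$. The constant $C_1$ is chosen so large that all light cones below fit well inside $[-L/4,L/4]$. The constant $C_2$ is then chosen large; $n_*$ will be a cutoff on the number of kinks.

\subsection{Conservation of the kink number}

Bond $j$ joins sites $j$ and $j+1$. It carries a kink if $n_j=\frac12+2S^z_jS^z_{j+1}$ equals $1$. With $N=\sum_jn_j$,
\begin{equation}
H=\text{const}+\frac\Delta2N+X_0+X_++X_-+gW .
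\end{equation}
The exchange on bond $j$ requires $n_j=0$ and toggles $n_{j-1}$ and $n_{j+1}$. Its part $X_0$ moves a kink by two sites across an empty bond, with amplitude $\frac12$. The remaining parts are $X_-=X_+^\dagger$ and
\begin{equation}
X_+=\tfrac12\sum_jB_j,\qquad B_j=(S_j^+S_{j+1}^-+S_j^-S_{j+1}^+)(1-n_{j-1})(1-n_{j+1}).
\end{equation}

We call an interaction \emph{admissible} if it is translation invariant, its terms have the two rotation symmetries of $W$, and their range and norm are bounded independently of $\Delta$. We call $\sum_jR_j$ \emph{quasi-local of strength $\eta$} if $\|R_j\|\le C\eta$ and, for every $d$, $R_j$ is within $C\eta e^{-cd}$ of an operator supported within distance $d$ of $j$.

\begin{lemma}\label{normal}
There are admissible anti-Hermitian $S_1=X_+-X_-,S_2,\dots,S_6$ such that $S=\sum_pg^pS_p$ satisfies
\begin{equation}
e^SHe^{-S}=\text{\rm const}+\frac\Delta2N+K+R,\qquad K=X_0+gZ .
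\end{equation}
Here $R$ is quasi-local of strength $g^6$, and $Z$ is admissible and Hermitian. Each term of $Z$ commutes with $N$ and annihilates configurations with no kink in a fixed neighborhood of it. In particular $\pm Z\le CN$.
\end{lemma}

Let $S^0$ be the corresponding generator for the initial Hamiltonian, with $S^0=0$ if $\Delta_0=\infty$. A subscript $L$ means that only terms centered in $[-L,L]$ are kept. We work in the Hilbert space spanned by configurations that differ from $\Omega$ at finitely many sites. There $K$ is bounded in each sector of fixed $N$.

\begin{lemma}\label{reduce}
With $\Psi=e^{S_L}e^{-S^0_L}\Omega$,
\begin{equation}
\av{\mathcal O(t)}=\mu_m\av{\Psi|e^{iKt}\mathcal Oe^{-iKt}|\Psi}+O(M^2g).
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix \ref{app:dress}.

\subsection{Fermionic representation}

We use a coordinate form of the known solution of the folded model \cite{zf,pozsgay21}. For kinks on the bonds $x_1<\dots<x_N$, define
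\begin{equation}
\sigma_i=x_i\bmod2,\qquad d_i=\#\{l<i:\sigma_l=0,\ \sigma_{l+1}=1\},\qquad y_i=\frac{x_i-\sigma_i}2+d_i .
\label{xy}
\end{equation}
This is a bijection from $\mathbb Z^N$ to $\{0,1\}^N\times\mathbb Z^N$. It satisfies $|y_i-x_i/2|\le N$, and $x_i<x_{i+1}$ if and only if $y_i<y_{i+1}$. We identify the configuration with $\ket{\sigma}\otimes c^\dagger_{y_1}\cdots c^\dagger_{y_N}\ket0$, where the $c_y$ are spinless fermions.

The operator $X_0$ changes one $x_i$ by $\pm2$ whenever the ordering is preserved. It therefore leaves the labels $\sigma$ unchanged and acts on the fermions as free hopping with dispersion $\cos k$.

The operator $Z$ flips an even number of spins, so it moves an isolated kink by an even distance. By translation and spin-flip symmetry, the amplitude depends only on the displacement. Thus $K$ acts on an isolated kink with a dispersion
\begin{equation}
\varepsilon(k)=\cos k+g\zeta(k),
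\end{equation}
where $\zeta$ is a real trigonometric polynomial with bounded degree and coefficients. Let $K_0$ be the free-fermion Hamiltonian with this dispersion, acting trivially on the labels, and put $V=K-K_0$.

\subsection{Initial state}

Let $I=\{y\in\mathbb Z:|y|\le L/2\}$ and $\alpha=\delta/\sqrt2$. Define the unit vector
\begin{equation}
\Phi\propto\sum_{q\ge0}e_q\otimes\frac{\alpha^q}{q!}\Big(\sum_{y\in I}c^\dagger_yc^\dagger_{y+1}\Big)^q\ket0,\qquad
e_q=2^{-q/2}\sum_{\sigma\in\{0,1\}^q}\ket{\sigma_1\sigma_1\cdots\sigma_q\sigma_q}.
\label{Phi}
\end{equation}
The probability of $q$ pairs is at most $(\alpha^2|I|)^q/q!$, and $\alpha^2|I|\le CM$. For large $C_2$, the probability of $N>n_*$ is therefore at most $g^2$.

\begin{lemma}\label{initial}
For some phase $\theta$, $\|\Psi-e^{i\theta}\Phi\|\le C\sqrt M\,g$.
\end{lemma}

The proof is in Appendix \ref{app:init}.

\section{Free kinks -- order-parameter dynamics}
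\label{sec:free}

Let $\psi(s)=e^{-iK_0s}\Phi$. The $e_q$ are unit vectors. Hence number-conserving fermionic observables have the same expectation in $\psi(s)$ as in the normalized Gaussian state
\[
\ket{G_s}=\exp\Big(\tfrac12\sum_{y,y'}G_s(y,y')c_y^\dagger c_{y'}^\dagger\Big)\ket0 .
\]
Here $G_0(y,y+1)=-G_0(y+1,y)=\alpha$ for $y\in I$, the other entries vanish, and $G_s$ is the free two-particle evolution of $G_0$.

We use Wick's theorem and the standard formulas \cite{bb}
\begin{gather}
\av{G|G'}=\det(1+G^\dagger G')^{1/2},\notag\\
\gamma(y,y')\equiv\av{c^\dagger_{y'}c_y}=\big[GG^\dagger(1+GG^\dagger)^{-1}\big]_{yy'},\qquad
F(y,y')\equiv\av{c_{y'}c_y}=\big[(1+GG^\dagger)^{-1}G\big]_{yy'}.
\label{gauss}
\end{gather}
At all times $\|G_s\|\le2\alpha$, and the Hilbert-Schmidt norm obeys $\|G_s\|_2^2\le CM$. Consequently
\begin{equation}
\|\gamma_s\|\le Cg^2,\qquad\tr\gamma_s\le CM,\qquad\|F_s-G_s\|_2\le Cg^2\sqrt M .
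\label{small}
\end{equation}

A pair with total momentum $\kappa$ and relative momentum $p$ has energy $E_\kappa(p)=\varepsilon(\kappa/2+p)+\varepsilon(\kappa/2-p)$. For fixed $z\ge1$, the Fourier transform of $G_s(y,y+z)$ in $y$ is, up to a phase,
\begin{equation}
\alpha\hat I(\kappa)u_\kappa(z,s),\qquad \hat I(\kappa)=\sum_{y\in I}e^{-i\kappa y},\qquad
u_\kappa(z,s)=\frac2\pi\int_0^\pi dp\,\sin p\,\sin(zp)\,e^{-isE_\kappa(p)} .
\label{pair}
\end{equation}
Note that $\sum_{z\ge1}|u_\kappa(z,s)|^2=1$.

\begin{lemma}\label{free}
$\av{\psi(t)|\mathcal O|\psi(t)}=e^{-\Gamma}+O(Mg)$.
\end{lemma}

\pf We have $s_j=(-1)^{\#\{i:\,x_i<j\}}$. Let $\vartheta(y)=(-1)^{\#\{a:\,y<j_a/2\}}$. Then $\mathcal O=\prod_i\vartheta(y_i)$, unless $N>n_*$ or some $y_i$ lies within $n_*$ of a point $j_a/2$. By (\ref{small}), these exceptions have probability $O(Mg^2)$.

The operator $\prod_i\vartheta(y_i)$ maps $\ket G$ to $\ket{\vartheta G\vartheta}$. Expanding the logarithms of the determinants in (\ref{gauss}) gives
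\begin{equation}
\ln\Big\langle\prod_i\vartheta(y_i)\Big\rangle=-2\sum_{\substack{y<y'\\ \vartheta(y)\ne\vartheta(y')}}|G_t(y,y')|^2+O\big(\|G_t\|^2\|G_t\|_2^2\big).
\label{logdet}
\end{equation}
The remainder is $O(Mg^2)$.

Only pairs on opposite sides of some $j_a/2$ contribute. Since the hopping has finite range, a pair that starts outside $I$ has an amplitude exponentially small in its starting distance to be in such a position. We may therefore replace $I$ by $\mathbb Z$ in this sum, at a cost $O(e^{-cL})$. Then $G_t(y,y+z)=\alpha u_0(z,t)$, and the leading term of (\ref{logdet}) is
\[
-\delta^2\sum_{z\ge1}|u_0(z,t)|^2h(z),\qquad h(z)=\#\{y:\vartheta(y)\ne\vartheta(y+z)\}.
\]
The jumps of $\vartheta$ alternate in sign. Squaring $[\vartheta(y+z)-\vartheta(y)]/2$ and summing over $y$ gives
\begin{equation}
h(z)=\sum_{a,b}(-1)^{a+b}\big(z-|j_a-j_b|/2\big)_++O(1).
\label{h}
\end{equation}

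It remains to average $(z-d)_+$ for $d\ge0$. We use
\begin{equation}
(z-d)_++d=\frac1\pi\int_{-\infty}^\infty\frac{1-\cos\theta z\,\cos\theta d}{\theta^2}\,d\theta\qquad(z\ge0).
\label{maxint}
\end{equation}
By Parseval's identity,
\[
\sum_{z\ge1}|u_0(z,t)|^2\cos\theta z=\frac1\pi\int_{-\pi}^\pi dp\,\sin\big(p+\tfrac\theta2\big)\sin\big(p-\tfrac\theta2\big)\,e^{it[E_0(p+\theta/2)-E_0(p-\theta/2)]}.
\]
This differs from $\frac2\pi\int_0^\pi\sin^2p\,\cos(\theta tE_0'(p))\,dp$ by at most $C\min(1,\theta^2+t|\theta|^3)$. In (\ref{maxint}) that difference contributes $O(1+t^{1/3})$. Since $|E_0'(p)|=2\sin p+O(g)$,
\[
\sum_{z\ge1}|u_0(z,t)|^2(z-d)_+=\frac2\pi\int_0^\pi dp\,\sin^2p\,(2t\sin p-d)_++O(1+t^{1/3}+gt).
\]
Together with (\ref{h}), this shows that (\ref{logdet}) equals $-\Gamma+O(Mg)$. \eop

\section{Interacting kinks -- the effect of collisions}
\label{sec:coll}

We now prove the central estimate.

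\begin{theorem}\label{wave}
$\|e^{-iKt}\Phi-e^{-iK_0t}\Phi\|\le CM^{7/2}g^{1/5}$.
\end{theorem}

The direct bound $\int_0^t\|V\psi(s)\|\,ds$ is not enough. The interaction has size $g$, and two kinks are in contact with probability of order $g^2$, so the integral is of order one at $t\sim g^{-2}$. We gain a small factor from the fact that colliding kinks separate again, in the spirit of Kato smoothing \cite{kato,ioc}. Separation fails at total momentum $\kappa=\pi$, where the band $2\cos(\kappa/2)\cos p$ is flat. That region is treated separately.

Both evolutions conserve $N$, so we discard the sectors $N>n_*$ at a cost $2g$. Sums over $i$ below include a sum over the remaining sectors. A vector is a function $v(\sigma;y)$ on the chamber $y_1<\dots<y_N$. We extend it antisymmetrically in $y$ to $\mathbb Z^N$, but norms and inner products are always taken over the chamber.

\subsection{Structure of the interaction}

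Let $D_i$ shift $y_i$ and $y_{i+1}$ jointly by one. Let $P_i$ be the indicator of $1\le y_{i+1}-y_i\le r$.

\begin{lemma}\label{structure}
There is a constant $r$ with the following properties.

(i) $\|V\|\le Cgn_*$, and $V$ annihilates configurations in which all gaps $y_{i+1}-y_i$ exceed $r$.

(ii) On configurations with $y_{i+2}-y_i>2r$ for all $i$, we have $V=\sum_iV_i$. The operator $V_i$ acts on functions on $\{0,1\}^N\times\mathbb Z^N$. It changes only $x_i$ and $x_{i+1}$, by bounded amounts, and satisfies
\[
\|V_i\|\le Cg,\qquad V_i=P_iV_iP_i,\qquad [V_i,D_i]=0 .
\]
\end{lemma}

\pf The operator $V/g$ is the difference between $Z$ and the fermionic hopping $\zeta$. Both are bounded by $CN$.

Take $r$ larger than twice their ranges, and split a configuration into clusters at the gaps exceeding $r$. Each of the two operators acts as a sum over clusters, on each cluster as if it were alone. For $Z$ this uses spin-flip symmetry, which makes the action independent of the N\'eel background. For $\zeta$ it holds because the labels are unchanged, so the other clusters enter (\ref{xy}) only through a common shift.

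On a single kink the two operators agree by the definition of $\zeta$. This proves (i). In case (ii) every cluster has at most two kinks. On two kinks $V$ is a Hermitian operator of finite range and norm $O(g)$. It vanishes for gaps exceeding $r$, and it commutes with a shift of both $x$ coordinates by two. Let $V_i$ be this operator acting on $(x_i,x_{i+1})$, transported by the bijection (\ref{xy}). Under that bijection the shift becomes $D_i$. \eop

\subsection{Contact estimates}

For an integer $1\le\rho\le\Delta$, define
\begin{equation}
\chi_i=\frac1\rho\sum_{l=0}^{\rho-1}(-D_i)^l .
\end{equation}
This operator selects pair momenta near $\pi$. Its symbol $\chi(\kappa)=\rho^{-1}\sum_l(-e^{i\kappa})^l$ satisfies
\begin{equation}
\int_{-\pi}^\pi\frac{d\kappa}{2\pi}|\chi|^2=\frac1\rho,\qquad|\chi|\le\frac1{\rho|\cos(\kappa/2)|},\qquad|1-\chi|^2\le2\rho|\cos(\kappa/2)| .
\label{chi}
\end{equation}
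The last bound follows from $|1-\chi|\le\min(2,\rho|\cos(\kappa/2)|)$. Let $\Theta_d$ be the indicator of the chamber configurations with $y_{i+2}-y_i>d$ for all $i$. Put
\begin{equation}
A_1(s)^2=\sum_i\|P_i\psi(s)\|^2,\qquad A_2(s)^2=\sum_i\|P_i\chi_i\psi(s)\|^2,\qquad A_3(s)=\|(1-\Theta_{6\rho})\psi(s)\| .
\end{equation}

\begin{lemma}\label{contact}
We have
\begin{equation}
\int_0^tA_1^2\,ds\le CM^2,\qquad\int_0^tA_2^2\,ds\le\frac{CM^2}\rho,\qquad\int_0^tA_3^2\,ds\le CM^2\rho^3g^2 .
\label{Abounds}
\end{equation}
Moreover, for every unit vector $v$ in the sectors $N\le n_*$,
\begin{equation}
\int_{-\infty}^\infty ds\sum_i\|P_i(1-\chi_i^\dagger)e^{-iX_0s}v\|^2\le C\rho\,n_*^2 .
\label{smooth}
\end{equation}
\end{lemma}

\pf We start with two general facts. First, for any finite sum $\sum_la_lD_i^l$,
\begin{equation}
\sum_i\Big\|P_i\sum_la_lD_i^lv\Big\|^2\le\sum_{z=1}^r\sum_y\|b_{y,z}v\|^2,\qquad b_{y,z}=\sum_la_lc_{y+l+z}c_{y+l}.
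\label{second}
\end{equation}
Indeed, the right side sums the same squared amplitudes over all positions of the other particles. The left side keeps only those positions for which the selected pair is adjacent.

Second, let $u(z,s)=\sqrt{2/\pi}\int_0^\pi\sin(zp)\hat u(p)e^{-isE(p)}dp$, and suppose $|E'(p)|\ge b\sin p$ with $b>0$. Change variables from $p$ to $E$, apply Plancherel's theorem in time, and use $\sin^2(zp)\le z\sin p$. This gives
\begin{equation}
\int_{-\infty}^\infty|u(z,s)|^2ds=4\int_0^\pi\frac{\sin^2(zp)\,|\hat u(p)|^2}{|E'(p)|}\,dp\le\frac{4z}b\|\hat u\|^2 .
\label{kato}
\end{equation}

\emph{Proof of (\ref{smooth}).} Apply (\ref{second}). Under $X_0$ the selected pair evolves independently of the other particles, whose evolution is unitary and drops out. At pair momentum $\kappa$, (\ref{kato}) holds with $b=2|\cos(\kappa/2)|$. By (\ref{chi}), $|1-\chi|^2/b\le\rho$. Finally, $\sum_{y<y'}\|c_{y'}c_yv\|^2\le n_*^2$.

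\emph{Bounds on $A_1$ and $A_2$.} The first is the case $\rho=1$ of the second. Apply (\ref{second}) with $a_l=(-1)^l/\rho$. The right side can only increase when the discarded sectors are restored, so we may use the Gaussian state.

By Wick's theorem, $\av{b^\dagger_{y,z}b_{y,z}}$ is $|\av{b_{y,z}}|^2$ plus direct and exchange terms. With $\beta=\sum_la_l\ket{y+l}\otimes\ket{y+l+z}$, these terms are bounded by
\[
2\av{\beta|\gamma\otimes\gamma|\beta}\le2\|\gamma\|\av{\beta|\gamma\otimes1|\beta}=\frac{2\|\gamma\|}{\rho^2}\sum_{l=0}^{\rho-1}\gamma(y+l,y+l).
\]
Summed over $y$ and integrated over time, they give at most $Cg^2Mt/\rho\le CM^2/\rho$.

For the anomalous part we claim that, for every $z\ge1$,
\begin{equation}
\int_0^tds\sum_y\Big|\sum_la_lF_s(y+l,y+l+z)\Big|^2\le\frac{CzM^2}\rho .
\label{anom}
\end{equation}
By (\ref{small}), the part $F_s-G_s$ contributes at most $Cg^4Mt\le CM^2g^2$. By (\ref{pair}), the part $G_s$ contributes a constant times
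\[
\alpha^2\int_{-\pi}^\pi\frac{d\kappa}{2\pi}|\chi(\kappa)|^2|\hat I(\kappa)|^2\int_0^t|u_\kappa(z,s)|^2ds .
\]
The function $E_\kappa$ is even in $p$, so $E_\kappa'(p)=-\sin p\,[2\cos(\kappa/2)+O(g)]$. For $|\kappa|\le1$, (\ref{kato}) therefore holds with $b=1$, and $|\chi|\le C/\rho$. This region gives at most $Cz\alpha^2|I|/\rho^2\le CzM/\rho^2$. For $|\kappa|>1$ we have $|\hat I|\le C$ and $|u_\kappa|\le1$, which gives at most $Cg^2t/\rho\le CM/\rho$. This proves (\ref{anom}) and the first two bounds in (\ref{Abounds}).

\emph{Bound on $A_3$.} The quantity $A_3^2$ is at most the sum, over $y<y'<y''\le y+6\rho$, of the probability that all three sites are occupied. Each Wick contraction of that probability contains either three factors $\gamma$, or one $\gamma$, one $F$ and one $\bar F$. Using $|\gamma(y,y')|^2\le\gamma(y,y)\gamma(y',y')$ and (\ref{small}), we obtain
\[
A_3(s)^2\le C\rho^2g^4M+C\rho g^2\sum_{z=1}^{6\rho}\sum_y|F_s(y,y+z)|^2 .
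\]
Integrate over time and use the $\rho=1$ case of (\ref{anom}). \eop

\subsection{Comparison of the two evolutions}

\noindent\emph{Proof of Theorem \ref{wave}.} Choose $\rho=\lceil\Delta^{2/5}\rceil$ and $T=\Delta^{4/5}$. In particular $\rho\gg r$.

\emph{Step 1: a matrix-element bound.} We show that for every unit vector $v$ in the retained sectors,
\begin{equation}
|\av{v|V\psi}|\le Cg\left[A_1A_4+\sqrt{n_*}\,A_2+n_*A_3\right],\qquad A_4^2=\sum_i\|P_i(1-\chi_i^\dagger)v\|^2 .
\label{element}
\end{equation}
Replacing $\psi$ by $\Theta_{4\rho}\psi$ costs at most $Cgn_*A_3$. By Lemma \ref{structure}, $V\Theta_{4\rho}\psi=\sum_iV_iw_i$, where $w_i=P_i\Theta_{4\rho}\psi$ is taken to vanish outside the chamber.

On the support of $w_i$, the pair $(i,i+1)$ is at distance greater than $4\rho-r$ from all other particles. Thus neither $\chi_i$ nor $V_i$, nor their product, takes this support out of the chamber. Since the two operators commute,
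\[
\av{v|V_iw_i}=\av{(1-\chi_i^\dagger)v|V_iw_i}+\av{v|V_i\chi_iw_i}.
\]
The first term is at most $Cg\|P_i(1-\chi_i^\dagger)v\|\,\|P_i\psi\|$ in absolute value.

For the second term, note that $\chi_iw_i=P_i\chi_i\psi$ wherever $\Theta_{5\rho}=1$. At the other points of the chamber, $\chi_iw_i$ involves only values of $\psi$ at points where $\Theta_{6\rho}=0$. Hence
\[
\|\chi_iw_i\|\le\|P_i\chi_i\psi\|+\|(1-\Theta_{6\rho})\psi\| .
\]
Summing over $i$ with the Cauchy-Schwarz inequality gives (\ref{element}).

\emph{Step 2: time blocks.} By Duhamel's formula it suffices to bound $\int_0^t|\av{v(s)|V\psi(s)}|\,ds$, where $v(s)=e^{-iK(s-t)}v$ and $v$ is an arbitrary unit vector in the retained sectors.

Divide $[0,t]$ into at most $1+t/T$ intervals of length at most $T$. On the interval starting at $s_0$, replace $v(s)$ by $\tilde v(s)=e^{-iX_0(s-s_0)}v(s_0)$. Since $\|K-X_0\|\le Cgn_*$, we have $\|v(s)-\tilde v(s)\|\le Cgn_*T$. By Lemma \ref{structure}(i), $\|V\psi\|\le Cgn_*A_1$. The replacement therefore costs at most $Cg^2n_*^2T\int_0^tA_1\,ds$.

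Now apply (\ref{element}) to $\tilde v(s)$. Using (\ref{smooth}) once on each interval gives
\[
\int_0^tA_4^2\,ds\le C\rho n_*^2(1+t/T).
\]
Combine this with (\ref{Abounds}), the Cauchy-Schwarz inequality in time, $t\le Mg^{-2}$ and $n_*\le CM$. The result is
\begin{equation}
\int_0^t|\av{v(s)|V\psi(s)}|\,ds\le CM^{7/2}\left[gT+\sqrt{\rho/T}+\rho^{-1/2}+g\rho^{3/2}\right].
\end{equation}
The four terms come from the replacement, the pairs that separate, the flat band, and the triple encounters. With our choice of $\rho$ and $T$, each is $O(g^{1/5})$. \eop

\noindent\emph{Proof of Theorem \ref{main}.} Lemmas \ref{reduce} and \ref{initial}, Theorem \ref{wave} and Lemma \ref{free} give
\[
\av{\mathcal O(t)}=\mu_me^{-\Gamma}+O\big(M^{7/2}g^{1/5}\big).
\]
Since $M\le2\lambda\ln\Delta$, the error is at most $C\lambda^4\Delta^{-1/6}$. \eop

\section{Conclusions and outlook}

At strong anisotropy, antiferromagnetic order in the XXZ chain decays exponentially with relaxation time $3\pi/(16J\delta^2)$. On the scale of that time the longitudinal correlations are those of a Poisson gas of ballistic kink pairs. This holds although a typical kink collides with others before the order has melted. Theorem \ref{wave} shows that the collisions are almost perfect reflections, which leave the sequence of sublattice labels unchanged. Neither the Bethe ansatz nor the conserved charges of the XXZ chain were used.

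Theorem \ref{main} is an asymptotic statement in $\Delta$. It does not describe the limit $t\to\infty$ at fixed $\Delta$, or the neighborhood of the isotropic point. It identifies the rate only when $\delta\Delta$ is not too small, and we do not expect the exponent $1/6$ to be optimal. A treatment of $\Delta_0\to\Delta$ at fixed anisotropy would have to include the full kink scattering matrix and the emission of more than two kinks. At weak anisotropy, Theorem \ref{weak} gives only a lower bound on the damping time, and the true scaling is not determined here.

\appendix

\section{Dressing transformation}
\label{app:dress}

We use the Lieb-Robinson bound in the following form \cite{lr,nsy}. Let an operator of norm one, supported in an interval, evolve for a time $s$ under an interaction of bounded range and norm. The result is within $Ce^{-cd}$ of an operator supported within distance $C|s|+d$ of that interval. Deleting the terms of the interaction outside this region changes it by at most a comparable amount. In particular, conjugation by $e^{uS}$ with $|u|\le1$ preserves quasi-locality.

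Operator identities involving infinite sums are understood on long rings, with constants independent of the length. They carry over to the infinite-volume dynamics and to energies per site.

\medskip
\noindent\emph{Proof of Lemma \ref{normal}.} This is the usual strong-coupling construction \cite{mgy,adhh}, stopped at finite order. Up to a constant,
\[
gH=\tfrac12N+g(X_0+X_++X_-)+g^2W .
\]
The coefficient of $g^p$ in $e^S(gH)e^{-S}$ is $[S_p,N/2]+Y_p$. Here $Y_p$ is admissible, Hermitian and determined by $S_1,\dots,S_{p-1}$.

A local operator changes $N$ by even integers. We may therefore decompose $Y_p=\sum_qY_{p,q}$ term by term, with $[N/2,Y_{p,q}]=qY_{p,q}$. This enlarges each support by at most one site on either side. The choice $S_p=\sum_{q\ne0}Y_{p,q}/q$ leaves only $Y_{p,0}$. It gives $S_1=X_+-X_-$ and $Z=\sum_{p=2}^6g^{p-2}Y_{p,0}$.

By Taylor's formula, the remainder consists of finite-range terms of order $g^7$ and an average of $e^{uS}\,\mathrm{ad}_S^7(gH)\,e^{-uS}$ over $u\in[0,1]$. After division by $g$ it is quasi-local of strength $g^6$.

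Consider one term of $Z$, and an interval extending one site beyond its support on each side. The term preserves the two end spins and the number of kinks in the interval. Both alternating configurations of the interval are therefore eigenvectors. Their eigenvalues agree by spin-flip symmetry, and we absorb this value into the constant. The term then vanishes unless the interval contains a kink, which implies $\pm Z\le CN$. \eop

\noindent\emph{Proof of Lemma \ref{reduce}.} Pass to the frame rotated by $e^S$. Replacing $e^S\mathcal Oe^{-S}$ by $\mathcal O$ costs $O(g)$. The operator $N$ commutes with $K$ and $\mathcal O$, so without $R$ the observable evolves into $\mathcal O_K(s)=e^{iKs}\mathcal Oe^{-iKs}$. For $s\le t$ this is supported in $[-L/4,L/4]$, up to exponential tails. Dropping $R$ therefore costs at most
\[
\int_0^t\|[R,\mathcal O_K(s)]\|\,ds\le Cg^6Lt\le CM^2g^2 .
\]

Next let $\omega'(\cdot)=\omega_0(e^{-S^0}\cdot\,e^{S^0})$, and let $\bar n$ be its kink density. If $\Delta_0=\infty$, then $\bar n=0$. Otherwise apply Lemma \ref{normal} to the initial Hamiltonian, and measure energies from the constant in that lemma. The energy per site of $\omega_0$ is at least $(\Delta_0/2-C)\bar n-Cg^6$. That of the trial state $e^{-S^0}\Omega$ is at most $Cg^6$. Minimality gives $\bar n\le Cg^6$, and two-site periodicity gives $\omega'(n_j)\le Cg^6$ for every $j$.

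Thus $\omega'$ has no kink in $[-2L-1,2L+1]$, except with probability $O(Lg^6)$. Project onto this event and trace out the two end spins. This shows that on $[-2L,2L]$ the state $\omega'$ is within $C(Lg^6)^{1/2}\le C\sqrt Mg^2$ in trace norm of a mixture of $\Omega$ and its spin reversal. Call the weights $w$ and $1-w$.

We need the expectation in $\omega'$ of $e^{S^0}e^{-S}\mathcal O_K(t)e^Se^{-S^0}$. Up to an exponentially small error, this operator is supported in $[-2L,2L]$ and is unchanged when $S$ and $S^0$ are replaced by $S_L$ and $S_L^0$. Under spin reversal it is multiplied by $(-1)^m$. Hence
\[
\av{\mathcal O(t)}=[w+(-1)^m(1-w)]\av{\Psi|\mathcal O_K(t)|\Psi}+O(M^2g).
\]
Finally $\omega_0(s_j)=\omega'(s_j)+O(g)$, so $2w-1=2m_s(0)+O(Mg)$. \eop

\section{Pair structure of the initial state}
\label{app:init}

\noindent\emph{Proof of Lemma \ref{initial}.} Define $\phi$ by $\tan\phi=\delta/2$. Let $U(u)$ be the product of the gates $\exp[u\phi(B_j-B_j^\dagger)]$ over $|j|\le L$, arranged in four layers according to $j$ modulo $4$.

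The families $U(u)$ and $e^{uS_L}e^{-uS^0_L}$, $0\le u\le1$, both have generator $\frac\delta2\sum_{|j|\le L}(B_j-B_j^\dagger)$, up to $O(L)$ quasi-local terms of strength $g^2$. In the state $U(u)\Omega$, spins beyond a fixed distance are uncorrelated. The difference of the two generators therefore has variance $O(Lg^4)$ in this state, while its mean only produces a phase. Duhamel's formula gives
\[
\|\Psi-e^{i\theta}U(1)\Omega\|\le Cg^2\sqrt L\le C\sqrt M\,g .
\]

Each gate equals $1+(\cos\phi-1)\Pi_j+\sin\phi\,(B_j-B_j^\dagger)$, where $\Pi_j=B_j^\dagger B_j+B_jB_j^\dagger$ is a diagonal projection. For a set $A\subset[-L,L]$, let $\xi_A$ be obtained from $\Omega$ by flipping spins $j$ and $j+1$ for each $j\in A$. The configuration determines $A$, so exactly one term in the expansion of the gates produces it.

Suppose the elements of $A$ are at least $10$ apart. Each gate in $A$ contributes $\sin\phi$. Each gate at distance greater than $2$ from $A$ contributes $\cos\phi$. Every other gate contributes $1$ or $\cos\phi$. Hence
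\begin{equation}
\av{\xi_A|U(1)\Omega}=(\cos\phi)^{2L+1}(\delta/2)^{|A|}\big[1+O(|A|g^2)\big].
\label{amp}
\end{equation}

Let $\mathcal G$ be the set of configurations occurring in (\ref{Phi}) with $N\le n_*$ whose pairs are, in the coordinate $y$, at least $10$ apart and at least $10n_*$ from the ends of $I$. By (\ref{xy}), each of them is a $\xi_A$ to which (\ref{amp}) applies. Its amplitude in $\Phi$ is proportional to $(\alpha/\sqrt2)^{|A|}=(\delta/2)^{|A|}$. So on $\mathcal G$ the two vectors are proportional, up to factors $1+O(Mg^2)$. It remains to show that both are concentrated on $\mathcal G$.

In $\Phi$, deleting a pair gives another allowed configuration. The probability of pairs at $q$ prescribed positions $y$ is therefore at most $\alpha^{2q}$. It follows that the complement of $\mathcal G$ has weight $O(L\alpha^4+n_*\alpha^2+g^2)=O(Mg^2)$.

For $U(1)\Omega$, note that $\mathcal G$ contains every $\xi_A$ for which $|A|\le n_*/2$ and the elements of $A$ are at least $30$ apart and at least $30n_*$ from $\pm L$. By (\ref{amp}), their weights agree, up to factors $1+O(Mg^2)$, with those of independent choices made with probability $\sin^2\phi$ per site. Under that distribution these sets have probability $1-O(Mg^2)$.

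Both unit vectors thus have weight $1-O(Mg^2)$ on $\mathcal G$, and $\|U(1)\Omega-\Phi\|\le C\sqrt M\,g$. \eop

\end{document}
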